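\documentclass[reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage{hyperref}

\numberwithin{equation}{section}
\numberwithin{figure}{section}
\def\rmlabel{\upshape({\itshape \roman*\,})}
\def\alabel{\upshape({\itshape \alph*\,})}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\let\rho=\varrho
\let\eps=\varepsilon
\let\lra=\longrightarrow
\def\NN{\mathbb N}
\def\ZZ{\mathbb Z}
\def\ccB{\mathscr B}

\begin{document}
\title{Generalised Sidon sets from sliced boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Reiher, R\"odl, and Schacht on generalised Sidon sets with Ramsey-type properties. Instead of the girth Ramsey theorem it uses only Ramsey's theorem and the deletion method.
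\end{abstract}

\maketitle

\section{Introduction}

Given $X\subseteq\NN$ and $k,n\in\NN$, let $\rho_{X,k}(n)$ count the solutions of
\[
	x_1+\dots+x_k=n \qquad\text{with } x_1\le\dots\le x_k \text{ in } X\,,
\]
and put $\rho_k(X)=\sup_n\rho_{X,k}(n)$. Sets with $\rho_k(X)=\ell$ are called \emph{$B_{k,\ell}$-sets}, and sets with $\rho_k(X)\le 1$ are called \emph{$B_k$-sets}. The $B_2$-sets are the familiar \emph{Sidon sets}.

Reiher, R\"odl, and Schacht~\cite{RRS} constructed $B_{k,\ell}$-sets that answer two classical questions at once. We recall these questions and then state their result, for which this note offers an elementary and self-contained proof.

\subsection{Colourings}
We write $X\lra[k,\ell]_r$ if every partition of $X$ into $r$ classes has a class $X'$ with $\rho_k(X')=\ell$. Erd\H os and Newman asked whether a set with a bounded representation function can always be split into finitely many sets obeying a smaller bound. Erd\H os~\cite{E80} found, for certain values of $\ell$, a $B_{2,\ell}$-set $X$ with $X\lra[2,\ell]_r$ for all~$r$. Ne\v set\v ril and R\"odl~\cite{NR85} obtained such sets for every $\ell\ge2$.

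\subsection{Dense subsets}
In analogy with a problem of Pisier~\cite{Pi83}, Alon and Erd\H os~\cite{AE85} asked whether $X$ has to be a finite union of Sidon sets once each of its finite subsets contains a Sidon set of some fixed positive relative density. Ne\v set\v ril, R\"odl, and Sales~\cite{NRS} gave a negative answer, and in~\cite{RRS} this was achieved with density $1/4$.

\subsection{Main result}
For $\mu=\frac{k-1}{2k}$ the following statement is~\cite[Theorem~1.1]{RRS}. The larger values of $\mu$ cost nothing extra in our argument.

\begin{thm}\label{thm:main}
Let $k,\ell\ge2$ be integers and let $0<\mu<\frac{k-1}{k}$. Then some infinite $B_{k,\ell}$-set $X\subseteq\NN$ has all of the following properties.
\begin{enumerate}[label=\rmlabel]
\item\label{it:ramsey} The relation $X\lra[k,\ell]_r$ holds for all $r\ge2$.
\item\label{it:dense} Each finite $Y\subseteq X$ contains a $B_k$-set with at least $\mu|Y|$ elements.
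\item\label{it:Bh} $X$ is a $B_h$-set whenever $2\le h<k$.
\item\label{it:ij} If $1\le i<j$ and $i+j<2k$, then for no $n\in\NN$ are both $\rho_{X,i}(n)$ and $\rho_{X,j}(n)$ positive.
\item\label{it:values} The function $\rho_{X,k}$ takes only the values $0$, $1$, and $\ell$.
\item\label{it:distinct} Any two different representations of an integer as a sum of $k$ elements of $X$ involve $2k$ distinct terms.
\end{enumerate}
\end{thm}

In~\cite{RRS} clause~\ref{it:ij} is printed as $\rho_{X,i}(n)+\rho_{X,j}(n)\le1$. For $j<k$ this inequality follows from~\ref{it:Bh} and~\ref{it:ij}. For $j\ge k$ no $B_{k,\ell}$-set satisfies it, because $\rho_j(X)\ge\rho_k(X)\ge2$. We have therefore stated the clause in the form in which it is proved there (see~\cite[Claim~3.1]{RRS}).

The original proof turns the edges of a graph into integers, so that $\ell$ paths with common ends give $\ell$ equal sums. It needs Ramsey graphs of girth $2k$ for edge colourings and ordered theta graphs, and takes them from the girth Ramsey theorem of Reiher and R\"odl~\cite{RR}. Hubi\v cka and Ne\v set\v ril~\cite{HN} recently found a much shorter proof of a version of that theorem. It still involves several rounds of iterated gluing and selection, controlled by a construction with permutation groups.

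We need no Ramsey graphs. Our equal sums come from the $\ell$ ways of cutting the grid~$[k]^\ell$ into $k$ parallel slices. Two slices share at most a $1/k$ fraction of their points, and this alone rules out equations with fewer than $2k$ terms. As a result, the only sparse objects required are hypergraphs of large \emph{chromatic number} without cycles of length at most four, whatever the values of $k$ and $\ell$.

The other ingredients are known. Encoding combinatorial objects by digits is customary in this area (cf.~\cite{E80,NR85,RRS}), and the induction in the proof of Proposition~\ref{prop:boxes} is the usual product argument of Ramsey theory (see, e.g.,~\cite{GRS}). Lemma~\ref{lem:good} combines two ideas. The first is a random labelling of shift hypergraphs, which goes back to~\cite{EHS,NRS} and which we take from Reiher, R\"odl, and Sales~\cite[\S3.2]{RRSa}. The second is the deletion method of Erd\H os and of Erd\H os and Hajnal~\cite{E59,EH66}, applied to a blow-up as in the sparse incomparability lemma~\cite{NR89,FV}. All these arguments are given in full. We quote only Ramsey's theorem~\cite{Ra30} (for all $m,M,r$ there is an $n$ such that every $r$-colouring of the $m$-subsets of $[n]$ is constant on the $m$-subsets of some $M$-set) and Chernoff's inequality $\mathbb P(Z\le\mathbb EZ/2)\le\exp(-\mathbb EZ/8)$ for binomial random variables $Z$.

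Let us finally comment on the constant in~\ref{it:dense}. By~\ref{it:distinct}, the terms of $\ell$ representations of one integer form a set of size $k\ell$, whose $B_k$-subsets have at most $(k-1)\ell+1$ elements. So no constant above $\frac{k-1}k$ works for all $\ell$. For $\ell=2$ more is known. Using a further variant of the girth Ramsey theorem, Reiher, R\"odl, and Schacht~\cite[Theorem~1.8]{RRS2} obtained subsets $Y'\subseteq Y$ with $\rho_k(Y')<\ell$ of any density below $1-\frac1{k\ell}$, and for $\ell=2$ these are $B_k$-sets.

\section{Ramsey theory for boxes}\label{sec:boxes}

From now on $k,\ell\ge2$ are fixed, and hypergraphs are finite and $k$-uniform. A \emph{cycle} of length $j\ge2$ consists of distinct vertices $v_1,\dots,v_j$ and distinct edges $e_1,\dots,e_j$ with $v_i,v_{i+1}\in e_i$ for all $i$, where $v_{j+1}=v_1$. The inequality $\chi(G)>r$ means that every $r$-colouring of $V(G)$ has a monochromatic edge.

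Let $G_1,\dots,G_N$ be hypergraphs. A \emph{box} is a set
\[
	B=B^1\times\dots\times B^N\subseteq V(G_1)\times\dots\times V(G_N)
\]
in which each \emph{factor} $B^a$ is either a single vertex or an edge of $G_a$ (we identify a vertex $v$ with $\{v\}$). The \emph{type} of $B$ is the set of all $a\in[N]$ for which $B^a$ is an edge. If the type has $d$ elements, then $|B|=k^d$ and we call $B$ a \emph{$d$-box}. The $(d-1)$-boxes contained in~$B$ are its \emph{facets}; they arise by replacing one edge $B^a$ by one of its vertices. The $k$ facets belonging to the same $a$ partition $B$, and we call this partition the \emph{slicing of $B$ in direction~$a$} (see Figure~\ref{fig:slicings}).

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x={(1.5cm,0cm)},y={(0cm,1.5cm)},z={(0.6cm,0.45cm)}]
\foreach \t in {0,1}{
	\fill[red!70,opacity=0.3] (\t,0,0)--(\t,1,0)--(\t,1,1)--(\t,0,1)--cycle;
	\fill[red!70,opacity=0.3,xshift=4cm] (0,\t,0)--(1,\t,0)--(1,\t,1)--(0,\t,1)--cycle;
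	\fill[red!70,opacity=0.3,xshift=8cm] (0,0,\t)--(1,0,\t)--(1,1,\t)--(0,1,\t)--cycle;
}
\foreach \s in {0,4,8}{
	\begin{scope}[xshift=\s cm]
	\foreach \i in {0,1}{\foreach \j in {0,1}{
		\draw (0,\i,\j)--(1,\i,\j) (\i,0,\j)--(\i,1,\j) (\i,\j,0)--(\i,\j,1);
		\fill (0,\i,\j) circle (2pt);
		\fill (1,\i,\j) circle (2pt);
	}}
	\end{scope}
}
\end{tikzpicture}
\caption{The three slicings of a $3$-box for $k=2$.}
\label{fig:slicings}
\end{figure}

The elements of $X$ will encode $(\ell-1)$-boxes in such a way that disjoint unions become sums. Each $\ell$-box then yields $\ell$ equal sums of $k$ terms. The two conditions in the next definition serve to exclude all other coincidences and to find large $B_k$-sets, respectively.

\begin{dfn}\label{dfn:good}
A hypergraph $G$ is \emph{$\eps$-good} if
\begin{enumerate}[label=\alabel]
\item\label{it:girth} it has no cycle of length at most four, and
\item\label{it:label} there is a random labelling of some of its vertices by elements of $\ZZ/k\ZZ$ such that each vertex stays unlabelled with probability at most $\eps$ and, in every outcome, each fully labelled edge carries all $k$ labels.
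\end{enumerate}
\end{dfn}

\begin{prop}\label{prop:boxes}
For all $r\in\NN$ and $\delta>0$ there are an integer $N$ and $(\delta/N)$-good hypergraphs $G_1,\dots,G_N$ such that for every $r$-colouring of the $(\ell-1)$-boxes there is an $\ell$-box all of whose facets have the same colour.
\end{prop}

We first construct the individual hypergraphs.

\begin{lemma}\label{lem:good}
For all $r\in\NN$ and $\eps>0$ there is an $\eps$-good hypergraph $G$ with $\chi(G)>r$.
\end{lemma}

\begin{proof}
Fix an integer $m\ge\max\{2,2/\eps\}$. The vertices of the \emph{shift hypergraph} $S$ are the $m$-subsets of $[n]$, and every sequence $t_1<\dots<t_{m+k-1}$ in $[n]$ gives an edge $\{u_1,\dots,u_k\}$, where $u_i=\{t_i,\dots,t_{i+m-1}\}$. By Ramsey's theorem we can fix $n$ such that $\chi(S)>r$.

Take a uniformly random permutation $\pi$ of $[n]$. For $u\in V(S)$ let $\nu(u)\in[m]$ be the position, in the increasing enumeration of $u$, of the element on which $\pi$ is largest. Leave~$u$ unlabelled if $\nu(u)\in\{1,m\}$, which has probability $2/m\le\eps$, and label it by $\nu(u)\bmod k$ otherwise. If consecutive vertices $u_i$, $u_{i+1}$ of an edge are both labelled, then both maxima are attained in $u_i\cap u_{i+1}$, hence at the same element, and so $\nu(u_{i+1})=\nu(u_i)-1$. Thus $S$ satisfies~\ref{it:label}.

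To get rid of short cycles, replace the vertices $u$ of $S$ by disjoint sets $W_u$ of size $q$, where $q\to\infty$. For every edge $\{u_1,\dots,u_k\}$ of $S$, make each transversal of $W_{u_1},\dots,W_{u_k}$ an edge independently with probability $q^{6/5-k}$. The expected number of cycles of length~$j$ is
\[
	O\bigl(q^{j(k-1)}q^{j(6/5-k)}\bigr)=O(q^{j/5})\,,
\]
so with probability $1-o(1)$ there are fewer than $q$ cycles of length at most four. Next, call $(W'_1,\dots,W'_k)$ a \emph{large tuple} if $W'_i\subseteq W_{u_i}$ and $|W'_i|\ge q/r$ for all $i$, where $\{u_1,\dots,u_k\}$ is an edge of $S$. There are $O(2^{kq})$ large tuples, and each of them spans at least $q^{6/5}/r^k$ edges in expectation. By Chernoff's inequality and the union bound, with probability $1-o(1)$ each of them spans at least $q$ edges.

Fix an outcome with both properties and delete one edge from every cycle of length at most four. The resulting hypergraph $G$ satisfies~\ref{it:girth}, and every large tuple still spans an edge. Copying the label of $u$, if any, to all vertices of $W_u$ shows that $G$ satisfies~\ref{it:label}. Finally, given an $r$-colouring of $V(G)$, give each $u\in V(S)$ a most frequent colour of $W_u$. A monochromatic edge of $S$ yields a monochromatic large tuple, and hence a monochromatic edge of $G$.
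\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:boxes}]
For fixed $\eps>0$ we prove the following by induction on $N$.
\begin{quote}\itshape
For every $r$ there are $\eps$-good hypergraphs $G_1,\dots,G_N$ such that for every $r$-colouring $c$ of all boxes there is an $N$-box $Q$ inside which the colour of a box depends only on its type.
\end{quote}
The case $N=1$ is Lemma~\ref{lem:good}. For $N\ge2$ take $G_1,\dots,G_{N-1}$ that work for $r^2$ colours, let~$M$ be the number of their boxes, and take an $\eps$-good $G_N$ with $\chi(G_N)>r^M$. Given $c$, colour each $v\in V(G_N)$ by the function $B\mapsto c(B\times v)$ on these $M$ boxes. We obtain an edge $e$ of $G_N$ such that, for every $B$, the colour $c(B\times v)$ is the same for all $v\in e$. Now colour $B$ by the pair $\bigl(c(B\times v),c(B\times e)\bigr)$, where $v\in e$. The induction hypothesis provides an $(N-1)$-box $Q'$, and $Q=Q'\times e$ is as required.

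By Ramsey's theorem there is an $N$ such that every $r$-colouring of the $(\ell-1)$-subsets of $[N]$ is constant on those of some $\ell$-set. Apply the above statement with this $N$ and $\eps=\delta/N$. Given an $r$-colouring of the $(\ell-1)$-boxes, extend it arbitrarily to all boxes and find $Q$. The boxes inside $Q$ induce a colouring of the types, so there is an $\ell$-set $L\subseteq[N]$ all of whose $(\ell-1)$-subsets have the same colour. Any box of type $L$ inside $Q$ has the desired property.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Our analysis of equal sums rests on two observations about boxes.

\begin{fact}\label{fact:boxes}
Let $d\ge1$ and suppose that $G_1,\dots,G_N$ have no cycles of length two.
\begin{enumerate}[label=\alabel]
\item\label{it:meet} Two distinct $d$-boxes are disjoint or meet in a box with at most $k^{d-1}$ points.
\item\label{it:part} The only partitions of a $d$-box into $(d-1)$-boxes are its $d$ slicings.
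\end{enumerate}
\end{fact}

\begin{proof}
Distinct edges share at most one vertex, so a nonempty intersection of boxes is a box. This gives~\ref{it:meet}. Part~\ref{it:part} holds because facets from different slicings intersect.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Define $\delta>0$ by $(1-\delta)\frac{k-1}k=\mu$. For every $r\ge2$ let $P_r$ be the product $V(G_1)\times\dots\times V(G_N)$ that Proposition~\ref{prop:boxes} provides for $r$ and $\delta$. By numbering their points we may regard $P_2,P_3,\dots$ as disjoint subsets of $\NN$. Let $\ccB$ be the family of all $(\ell-1)$-boxes in all these products. For finite $A\subseteq\NN$ put
\[
	x(A)=\sum_{p\in A}(2k)^p\,,
	\qquad\text{and set}\qquad
	X=\{x(B)\colon B\in\ccB\}\,.
\]
The map $A\mapsto x(A)$ is injective, and so $X$ is infinite.

\begin{clm}\label{clm:sums}
Let $s,t\ge1$ with $s+t\le2k$, and let $A_1,\dots,A_s,B_1,\dots,B_t\in\ccB$ satisfy
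\[
	x(A_1)+\dots+x(A_s)=x(B_1)+\dots+x(B_t)\,.
\]
Then either the two lists of boxes agree up to order, or $s=t=k$ and they are two different slicings of one $\ell$-box.
\end{clm}

\begin{proof}
Suppose that the lists do not agree and cancel common terms. Both sides remain nonempty, as all terms are positive. It suffices to prove the second alternative for the reduced equation, for then it has $2k$ terms and nothing was cancelled. So we may assume $A_i\ne B_j$ for all $i$ and $j$.

As $s,t<2k$, there are no carries in base $2k$. Hence
\begin{equation}\label{eq:digits}
	|\{i\colon p\in A_i\}|=|\{j\colon p\in B_j\}|\qquad\text{for every point } p\,.
\end{equation}
In particular, each $A_i$ is covered by the $t$ sets $C_{ij}=A_i\cap B_j$, and Fact~\ref{fact:boxes}\,\ref{it:meet} gives
\begin{equation}\label{eq:count}
	k^{\ell-1}=|A_i|\le|C_{i1}|+\dots+|C_{it}|\le t\,k^{\ell-2}\,.
\end{equation}
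Thus $t\ge k$ and, by symmetry, $s\ge k$. So $s=t=k$ and equality holds in~\eqref{eq:count}. Consequently all our boxes lie in the same product $P_r$, and $C_{i1},\dots,C_{ik}$ are $(\ell-2)$-boxes partitioning~$A_i$. By Fact~\ref{fact:boxes}\,\ref{it:part} they form a slicing of $A_i$, say in direction $a_i$. Likewise $C_{1j},\dots,C_{kj}$ form a slicing of $B_j$, say in direction $b_j$. It follows that both sides of~\eqref{eq:digits} are at most one. So the $A_i$, the $B_j$, and the $C_{ij}$ form three partitions of the same set $U$. By Fact~\ref{fact:boxes}\,\ref{it:part} it remains to show that $U$ is an $\ell$-box.

Suppose that $a_1=a_2=b_1=b_2=a$. Then the eight distinct boxes
\[
	C_{11},\ A_1,\ C_{12},\ B_2,\ C_{22},\ A_2,\ C_{21},\ B_1
\]
differ only in their $a$-th factors, and these factors are the vertices and edges of a cycle of length four in $G_a$. There is no such cycle, so after renumbering we may assume $a_1\ne b_1$.

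Write $[v,w]$ for the box obtained from $C_{11}$ by putting $v$ in coordinate $a_1$ and $w$ in coordinate $b_1$. There are edges $e=\{v_1,\dots,v_k\}$ of $G_{a_1}$ and $f=\{w_1,\dots,w_k\}$ of $G_{b_1}$ with
\[
	C_{1j}=[v_j,w_1]\qquad\text{and}\qquad C_{i1}=[v_1,w_i]
\]
for all $i,j\in[k]$. For $i,j\ge2$ these two boxes differ in exactly two factors, while $C_{ij}$ differs from each of them in exactly one. Hence $C_{ij}$ is $[v_1,w_1]$ or $[v_j,w_i]$, and the former is impossible because $C_{ij}\ne C_{11}$. Therefore $C_{ij}=[v_j,w_i]$ for all $i,j\in[k]$, and $U$ is the $\ell$-box~$[e,f]$.
\end{proof}

Clauses~\ref{it:Bh}, \ref{it:ij}, and~\ref{it:distinct} are immediate from Claim~\ref{clm:sums}. If $\rho_{X,k}(n)\ge2$, then by the claim every $k$-term representation of $n$ is a slicing of an $\ell$-box $U$ with $x(U)=n$. This equation determines $U$, and each of the $\ell$ slicings of $U$ does represent $n$. So $\rho_{X,k}(n)=\ell$, which proves~\ref{it:values}.

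For every $r$-colouring of $X$, Proposition~\ref{prop:boxes} yields an $\ell$-box $U\subseteq P_r$ whose facets are encoded by numbers of a single colour. Thus $x(U)$ has $\ell$ representations within one colour class. Together with~\ref{it:values} this shows that $X$ is a $B_{k,\ell}$-set satisfying~\ref{it:ramsey}.

For~\ref{it:dense}, label the vertices of all our hypergraphs at random as in Definition~\ref{dfn:good}\,\ref{it:label}, and choose $z\in\ZZ/k\ZZ$ uniformly and independently of the labels. \emph{Keep} a box $B\in\ccB$ if all its single-vertex factors are labelled and the sum of their labels differs from $z$. A box with $N$ factors has an unlabelled single-vertex factor with probability at most $N\cdot\delta/N$, so it is kept with probability at least $(1-\delta)\frac{k-1}k=\mu$.

The $k$ members of a slicing of an $\ell$-box differ in only one factor, which runs through the vertices of an edge. If all their single-vertex factors are labelled, then their label sums take all $k$ values, including $z$. So no slicing is kept entirely, and by Claim~\ref{clm:sums} the kept boxes encode a $B_k$-set. The intersection of this set with a given finite $Y\subseteq X$ has expected size at least $\mu|Y|$, and~\ref{it:dense} follows.
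\end{proof}

\end{document}
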